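\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\ve{\varepsilon}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\BB{\mathbb B}
\def\R{\mathbb R}
\def\K{\mathbf K}
\def\mb{\mathsf b}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Universal Dynamics in a Gene Regulatory Network Model:\\ Molecular Movement Causes Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gene repressed by its own protein is the simplest genetic oscillator. When such a loop is modelled by a chain of differential equations, with or without a discrete delay, Poincar\'e--Bendixson theorems exclude chaos. In this paper we study the spatial Hes1 model, in which the mRNA and the protein diffuse, and for which Chaplain, Ptashnyk and Sturrock found Hopf bifurcations. We prove that the model is dynamically universal for every Hill coefficient $h>1$. Fix any smooth cell, in any dimension, and a generic smooth density of ribosomes in its cytoplasm. Then every smooth orientation-preserving embedding of a ball into its interior is approximated in $C^k$ by the first return map of an attracting invariant manifold. Provided the gene site is small enough, only two numbers have to be adjusted: the diffusion coefficient and the transcription rate. Thus one cell, with one gene, has strange attractors of arbitrarily large dimension and arbitrarily many coexisting stable oscillations, each on an open set of parameters. For uniformly distributed ribosomes in dimension at least two, any prescribed dynamics is obtained after one arbitrarily small dent in the nuclear membrane. The condition $h>1$ is sharp, since for $h=1$ all solutions converge to a steady state.
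\end{abstract}

\section{Introduction}

Many transcription factors inhibit the expression of their own genes. The mRNA is made in the nucleus and translated in the cytoplasm, and the protein must travel back to the gene before it can act. The lag in this loop can make concentrations oscillate, as has been observed for Hes1 \cite{Hirata}. It is natural to ask what else such a loop can do, and whether the movement of the molecules amounts to anything more than a delay.

The classical models are Goodwin's chain of ordinary differential equations \cite{Goodwin} and equations with a discrete delay, such as that of Monk \cite{Monk}. Spatially separated sites of synthesis were considered by Glass \& Kauffman \cite{GK} and Busenberg \& Mahaffy \cite{BM}. Sturrock et al.\ \cite{Sturrock} formulated a reaction-diffusion model of Hes1 with no delay. For a one-dimensional version, Chaplain, Ptashnyk \& Sturrock \cite{CPS} combined spectral analysis with numerical evaluation of the characteristic equation, and obtained supercritical Hopf bifurcations at two values of the diffusion coefficient. Further geometries and networks were explored computationally by Macnamara \& Chaplain \cite{MC}.

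For the classical models the possible dynamics are very limited. They are monotone cyclic feedback systems, and the Poincar\'e--Bendixson theorems of Mallet-Paret \& Smith \cite{MPSm} and Mallet-Paret \& Sell \cite{MPSe} rule out chaos for all parameter values. Chaos has been seen numerically with two delayed feedback loops \cite{Bastos} and, closest to our setting, in diffusive systems with localised synthesis by Naqib et al.\ \cite{Naqib}. Rigorous results on complicated dynamics in parabolic equations have come from the realisation of vector fields, see Fiedler \& Pol\'a\v cik \cite{FP}, Pol\'a\v cik \cite{Pol} and Dancer \& Pol\'a\v cik \cite{DP}. Vakulenko \cite{Vak} and Vakulenko \& Radulescu \cite{VR} realised all structurally stable dynamics in reaction-diffusion systems and in networks of many genes. In these works the nonlinearity, the coefficient functions, the domain or the network is designed for the target dynamics. The idea that one generic system may contain all dynamics is due, for diffeomorphisms, to Bonatti \& D\'iaz \cite{BD}.

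In this paper we show that diffusion removes every robust restriction on the dynamics of a single self-repressing gene. The only nonlinearity is a given decreasing Hill function acting at one site, and one generic ribosome density serves for all targets. The next section contains the model and the results. In Section~3 we show that bursts of transcription of a special shape interact by an explicit two-dimensional rule, and that circuits built from this rule approximate any map. In Section~4 we encode such a circuit in one positive delay kernel and prove that the resulting dynamics is stable. In Section~5 we produce this kernel by diffusion. Folding a network into the time axis of one delayed node is an idea from delay-based computing, see Stelzer et al.\ \cite{Stelzer}. There the weights are modulated by an external clock. Our system is autonomous, and the solution generates its own clock.

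\section{The Spatial Model and its Range of Dynamics}

Let $\Omega\subset\R^d$ be the cell and $\Omega_0$ its nucleus. If $d=1$ we take $\Omega=(0,1)$ and $\Omega_0=(0,l)$ with $0<l<1$, as in \cite{CPS}. If $d\ge2$, both are bounded $C^\infty$ domains and $\overline\Omega_0\subset\Omega$. The concentrations $m$ of mRNA and $p$ of protein satisfy
\begin{equation}\label{model}
\begin{aligned}
\partial_t m&=D\Delta m-\mu m+\alpha_m f(p)\,\delta^\ve_{x_M}(x)&&\text{in }\Omega,\\
\partial_t p&=D\Delta p-\mu p+\alpha_p\,g(x)\,m&&\text{in }\Omega,
\end{aligned}
\end{equation}
with zero-flux boundary conditions. Here $D,\mu,\alpha_m,\alpha_p>0$ and $f(p)=1/(1+p^h)$ with $h\ge1$. The function $\delta^\ve_{x_M}$ is any continuous probability density supported in the gene site $Q=\overline B_\ve(x_M)\subset\Omega_0$. The ribosome density $g\in L^\infty(\Omega)$ is nonnegative and vanishes in the nucleus. In \cite{CPS} it is the indicator function of the cytoplasm. We also consider smooth densities, which form the complete metrisable space
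\[
\mathcal G=\{g\in C^\infty(\overline\Omega):\ g\ge0,\ g=0\text{ in }\Omega_0\}.
\]

Let $X=C(\overline\Omega)^2$, with nonnegative cone $X_+$. Products of spaces carry the maximum norm. Denote the linear part of \eqref{model} by $\A$, and put $\B\psi=(\alpha_m\psi\delta^\ve_{x_M},0)$ and $\C(m,p)=p|_Q$. The semigroup $e^{t\A}$ is positive and decays exponentially, and $f$ is bounded and Lipschitz on $[0,\infty)$. Hence mild solutions define a global semiflow on $X_+$,
\begin{equation}\label{mild}
S_t\Xi=e^{t\A}\Xi+\int_0^te^{(t-s)\A}\B f(u(s))\,ds,\qquad u(t)=\C S_t\Xi .
\end{equation}
The protein concentration at the gene site is the unique nonnegative solution of
\begin{equation}\label{volterra}
u(t)=\C e^{t\A}\Xi+\int_0^t\K(t-s)f(u(s))\,ds,\qquad \K(t)=\C e^{t\A}\B .
\end{equation}
We set $\K(t)=0$ for $t<0$.

First we record that there are no sustained oscillations without cooperativity. The proof is the usual small-gain argument for monotone systems, cf.\ Enciso, Smith \& Sontag \cite{ESS}.

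\begin{theorem}\label{h1}
If $h=1$, then for all geometries and parameters \eqref{model} has a steady state which attracts every solution in $X_+$.
\end{theorem}

\begin{proof}
We may assume $g\neq0$. The operator $\mathcal S=\int_0^\infty\K(t)\,dt$ on $C(Q)$ is compact and preserves strict positivity. Put $u_0=0$ and $u_{n+1}=\mathcal Sf(u_n)$. The even iterates increase and the odd iterates decrease, to uniform limits $0<\underline u\le\overline u$ with $\overline u=\mathcal Sf(\underline u)$ and $\underline u=\mathcal Sf(\overline u)$. Suppose $c=\max\overline u/\underline u>1$. Then $f(\underline u)<cf(c\underline u)\le cf(\overline u)$, so $\overline u<c\underline u$ on $Q$, a contradiction. Thus $\underline u=\overline u$. Induction in \eqref{volterra} gives $u_{2n}-o(1)\le u(t)\le u_{2n+1}+o(1)$ as $t\to\infty$. Hence $u(t)\to\overline u$, and \eqref{mild} completes the proof.
\end{proof}

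Let $\BB$ be the closed unit ball of $\R^N$. We call a $C^\infty$ diffeomorphism $F$ of $\R^N$ \emph{admissible} if it is the identity outside a compact set and $F(\BB)\subset\operatorname{int}\BB$. Every orientation-preserving embedding of a closed ball in $\R^N$ extends to a compactly supported diffeomorphism \cite{Palais}. So, after conjugation by a dilation, every orientation-preserving diffeomorphism of $\R^N$ agrees with an admissible one on any given compact set.

We say that the system \emph{$(k,\eta)$-realises} $F$ if there are $C^k$ embeddings $\Sigma:\BB\to X_+$ and $\tilde F:\BB\to\operatorname{int}\BB$, and a $C^k$ function $\tau:\BB\to(0,\infty)$, with the following properties.
\begin{itemize}
\item[(R1)] $\|\tilde F-F\|_{C^k(\BB)}<\eta$.
\item[(R2)] $S_{\tau(z)}\Sigma(z)=\Sigma(\tilde F(z))$, and $S_t\Sigma(z)\notin\Sigma(\BB)$ for $0<t<\tau(z)$.
\item[(R3)] There are $C,c>0$ such that, if $\Xi\in X_+$, $z\in\BB$ and $\varrho=\|\Xi-\Sigma(z)\|\le c$, then for some $z^*\in\BB$ and $t^*>0$
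\[
|z^*-\tilde F(z)|+|t^*-\tau(z)|\le C\varrho,\qquad
\|S_{t+t^*}\Xi-S_t\Sigma(z^*)\|\le C\varrho e^{-ct}\quad(t\ge0).
\]
\end{itemize}
Thus $\tilde F$ is the first return map to the disc $\Sigma(\BB)$, and the orbits through this disc attract all nearby solutions with asymptotic phase. Our main result is the following.

\begin{theorem}\label{main}
Fix $h>1$, $d\ge1$, $\Omega$, $\Omega_0$, $x_M$, $\mu$ and $\alpha_p$.
\begin{itemize}
\item[(a)] Every $g$ in a residual, hence dense, subset of $\mathcal G$ has the following property. For all $N,k\ge1$, all $\eta>0$ and all admissible $F$, there are $\ve_0>0$ and a nonempty open set of pairs $(D,\alpha_m)$, with $D<\eta$, for which \eqref{model} $(k,\eta)$-realises $F$ whenever $0<\ve<\ve_0$.
\item[(b)] Let $d\ge2$ and let $x_*$ be a point of $\partial\Omega_0$ nearest to $x_M$. For all $N,k,\eta$ and $F$ as above there is a smooth nucleus $\Omega_1\ni x_M$, diffeomorphic to $\Omega_0$ and equal to it outside $B_\eta(x_*)$, such that the same conclusion holds for $g=\mathbf 1_{\Omega\setminus\Omega_1}$.
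\end{itemize}
\end{theorem}

The densities that are positive throughout the cytoplasm also form a residual set, so positivity may be required in (a).

\begin{corollary}\label{cor}
Let $g$ be as in Theorem~\ref{main}(a), and let $\Lambda\subset\operatorname{int}\BB$ be a hyperbolic attractor of an admissible map $F$. For an open set of $(D,\alpha_m)$ and all small $\ve$, the system \eqref{model} has an asymptotically stable compact invariant set on which it is topologically conjugate to a suspension of $F|_\Lambda$. In particular, it can have arbitrarily many coexisting stable periodic orbits, and strange attractors with positive topological entropy and arbitrarily large dimension.
\end{corollary}

\begin{proof}
By the structural stability of hyperbolic attractors \cite{KH}, every $\tilde F$ which is $C^1$-close to $F$ has an attractor $\tilde\Lambda$ on which it is conjugate to $F|_\Lambda$. By (R2), the map $(z,t)\mapsto S_t\Sigma(z)$ is injective on $\{0\le t<\tau(z)\}$, because the place and time of the next visit to $\Sigma(\BB)$ determine $z$ and $t$. It therefore embeds the suspension of $\tilde F|_{\tilde\Lambda}$ with roof function $\tau$. Asymptotic stability follows from (R3). For the last statement take finite sets of sinks, and Cartesian powers of Plykin's planar attractor \cite{KH}.
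\end{proof}

In the following sections we prove Theorem~\ref{main}. From now on $h>1$.

\section{Pulse Circuit Analysis}

At high protein levels $f(p)\approx p^{-h}$. Consider a dip in the protein level of the form
\[
b^+e^t+b^-e^{-t}=2e^\ell\cosh(t-\phi),\qquad b^\pm=e^{\ell\mp\phi}.
\]
We write $b=(b^+,b^-)=[\ell,\phi]$, and call $\ell$ the \emph{level} and $\phi$ the \emph{phase}. Sums and multiples are always taken in the coordinates $b^\pm$. The dip releases a burst of transcription whose exponential moments are
\begin{equation}\label{sech}
\frac1{c_h}\int_\R e^{\mp t}\big(2e^\ell\cosh(t-\phi)\big)^{-h}dt=e^{-h\ell\mp\phi},\qquad
c_h=\int_\R e^t(2\cosh t)^{-h}dt .
\end{equation}
Note that $c_h$ is finite exactly when $h>1$. Convolution with $\cosh$ depends only on these two moments, and it produces another dip of the same form.

This leads to the following definition. Put $\mathcal E[\ell,\phi]=[-h\ell,\phi]$. A \emph{circuit} is an acyclic directed graph with weights $w_{aa'}>0$ on its edges $a'\to a$, and $w_{aa'}=0$ otherwise. Values are prescribed at its inputs, and the other vertices carry
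\begin{equation}\label{rule}
b_a=\mathcal E\Big(\sum_{a'}w_{aa'}b_{a'}\Big).
\end{equation}

Let $\delta\in(0,1/4)$ be rational. A \emph{periodic circuit} consists of positive integers $n_0$ and $P\ge10n_0$ with $\delta n_0\in\mathbb Z$, a $P$-periodic set of \emph{sites} $A\subset\mathbb Z\setminus P\mathbb Z$, and a $P$-periodic circuit on $A$. With $W=\{n\in\mathbb Z:(1-\delta)n_0<n<n_0\}$ and congruences taken modulo $P$, we require:
\begin{itemize}
\item[(C1)] every site has an incoming edge, and every edge $a'\to a$ has lag $a-a'\in W$;
\item[(C2)] if four sites satisfy $a-a'\equiv c-c'\not\equiv0$, then $a\equiv c$ and $a'\equiv c'$;
\item[(C3)] for every integer $n\notin A$ there is $a\in A$ with $n-a\in W\setminus(A-A)$.
\end{itemize}
Condition (C2) says that $A$ is a Sidon set modulo $P$. It will allow one convolution kernel to store all the weights. Condition (C3) will keep the gene silent between the sites.

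The \emph{inputs} $a_1,\dots,a_{N'}$ are the negative sites with an edge to a positive site. The \emph{outputs} are the sites $a_j+P$. Given $(\ell_j,\phi_j)_{j\le N'}$, we place $[\ell_j,\phi_j-\phi_1]$ at $a_j$, apply \eqref{rule} in $(0,P)$, and denote by $\Psi$ the resulting levels and phases of the outputs. For both the argument and the value of $\Psi$ we use the coordinates
\begin{equation}\label{coord}
z=(\ell_1,\dots,\ell_N),\qquad
\omega=\eta_1^{-1}(\ell_{N+1},\dots,\ell_{N'},\phi_1,\dots,\phi_{N'}).
\end{equation}

\begin{theorem}\label{circuit}
Let $\BB'\subset\R^N$ be a closed ball and let $F:\BB'\to\R^N$ be smooth. For all $k$, $\delta$ and $\eta_0>0$ there are a periodic circuit and $\eta_1\in(0,1/4]$ such that $\Psi$ is within $\eta_0$ of the map $(z,\omega)\mapsto(F(z),0)$ in $C^k(\BB'\times\{|\omega|\le1\})$.
\end{theorem}

\begin{proof}
We first place the vertices at real times, with all lags in $(1-\delta,1)$. Put $\lambda_0=1-\delta/2$.

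\emph{Step 1: links.} A \emph{link} of exponent $\beta\in\R$ and weight $w>0$ is an idealised edge, which contributes $w[\beta\ell,\phi]$ to the sum in \eqref{rule} when its source carries $[\ell,\phi]$. We claim that a link whose ends are far enough apart in time can be replaced by a true subcircuit. The replacement reproduces the phase exactly, and the level with arbitrarily small $C^k$ error on any compact range of $\ell$.

Let the ends be at times $0$ and $t+\lambda_0$, and let $n=\lfloor t\rfloor+1$. For large $t$ we have $h^n>|\beta|$, and both $t/n$ and $t/(n+1)$ lie in $(1-\delta,1)$. Join the source to a new vertex at time $t$ by two chains, with $n$ and $n+1$ edges. With unit weights they contribute $[(-h)^{n-1}\ell,\phi]$ and $[(-h)^n\ell,\phi]$. Give the weight $c$ to the last edge of the chain with the negative exponent. With $y=e^\ell$, the new vertex then carries
\[
(y^{\beta_1}+cy^{-\beta_2})^{-h}\,[0,\phi],\qquad\{\beta_1,\beta_2\}=\{h^{n-1},h^n\}.
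\]
For $0<\gamma<h$, the substitution $c=y^{\beta_1+\beta_2}c'$ gives
\[
\int_0^\infty(y^{\beta_1}+cy^{-\beta_2})^{-h}c^{\gamma-1}dc=C_\gamma\,y^{\gamma(\beta_1+\beta_2)-h\beta_1},\qquad 0<C_\gamma<\infty .
\]
The exponent ranges over $(-h\beta_1,h\beta_2)$, so we can make it equal to $\beta$. Finite Riemann sums, which have positive coefficients, approximate the integral in $C^k$ on compact intervals of $y>0$. We take one new vertex for each term of such a sum and join it to the end of the link with the corresponding weight. This proves the claim.

\emph{Step 2: levels.} Consider finite circuits of links with inputs $[z_j,0]$, $j\le N$. All phases vanish. Let $\mathcal L$ be the closure in $C^k(\BB')$ of the set of levels of their vertices, regarded as functions of $z$. Then $\mathcal L$ contains each $z_j$. It is closed under $\psi\mapsto\beta\psi+c$ for $\beta,c\in\R$, and under $(\psi,\psi')\mapsto\log(e^\psi+e^{\psi'})$. Since
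\[
\psi+\psi'=\lim_{\iota\downarrow0}\frac2\iota\log\frac{e^{\iota\psi}+e^{\iota\psi'}}2,\qquad
e^\psi=\lim_{\iota\downarrow0}\frac1\iota\log(1+\iota e^\psi),
\]
it is a closed linear space containing $e^{c\cdot z}$ for all $c\in\R^N$. Differentiation in $c$ shows that it contains all polynomials. Hence $\mathcal L=C^k(\BB')$.

\emph{Step 3: phases.} We use $N$ data inputs at times in $(-1/4,0)$. We add auxiliary inputs in $(-\lambda_0,0)$, so that every point of this interval is within $\delta/20$ of one of them. Choose $C_0$ with $F_i+C_0>0$ on $\BB'$ for all $i\le N$. By Step~2 there are vertices, fed by the data inputs, whose levels approximate $\log(F_i+C_0)$ when all phases vanish. For general phases they carry smooth functions $b_i(z,\phi)$. We fix these vertices, and then $\eta_1$, so that $\frac12(b_i^++b_i^-)-C_0$ is within $\eta_0/3$ of $F_i(z)$ in $C^k$ as a function of $(z,\omega)$.

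The first input has phase zero. A link of exponent $0$ from it, together with a link of exponent $1$ and weight $\iota$ from $b_i$, delivers the sum $(1+\iota b_i^+,1+\iota b_i^-)$ to a new vertex. This sum has level $\frac\iota2(b_i^++b_i^-)+O(\iota^2)$ and phase $O(\iota)$. Join the new vertex to the $i$-th output by a link of exponent $1/(h^2\iota)$ and weight $e^{C_0/h}$. That output carries
\[
\big[\tfrac12(b_i^++b_i^-)-C_0+O(\iota),\ O(\iota)\big],
\]
with errors measured in $C^k$. Each auxiliary output is fed by a link of exponent $0$ and weight $1$ from the first input, and so carries $[0,0]$. For small $\iota$ we obtain a map within $2\eta_0/3$ of $(F(z),0)$.

\emph{Step 4: timing.} Place the interior vertices at widely spaced positive times, in an order compatible with the links. Place each output at the time of the corresponding input plus $P$, where $P\ge10$ is a large integer. Replace the links as in Step~1, keeping the total error below $\eta_0$. From every input start a further chain of edges of lag $\lambda_0$, continued as long as it stays before time $P$. These chains do not affect the outputs. After periodic repetition every vertex has an incoming edge, and every time is within $\delta/20$ of a vertex.

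Now move the vertices in $(0,P)$ slightly, and their translates with them. We arrange that their times are rational, and that no nontrivial integer combination of these times, with coefficients of total absolute value at most $6$, lies in $P\mathbb Z$. Multiply all times, and $P$, by a common denominator $n_0$ with $\delta n_0\in\mathbb Z$. Then (C1) and (C2) hold.

To check (C3), let $n\notin A$. There are at least four incongruent sites $a$ with $n-a\in W$. Suppose that $n-a\in A-A$ for all of them. For one of them write $n=a+c-c'$ with $c,c'\in A$. Here $c'\not\equiv a$ because $n\notin A$, and $c'\not\equiv c$ because $0<n-a<P$. Among the four sites choose $a'\not\equiv a,c,c'$. Then there is no cancellation in $n-a'=a+c-c'-a'$. Its equality with a difference of two sites is therefore one of the excluded relations.
\end{proof}

\section{Existence and Stability of the Pulse Dynamics}

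We put the gene at the origin, and measure length in units $\ell_0$ and time in units $\nu/\mu$. We measure $p$ in units $\kappa^{-1/h}$ and $m$ in units $\kappa^{-1/h}\mu/(\nu\alpha_p)$. If
\begin{equation}\label{scaling}
D=\mu\ell_0^2\nu^{-2},\qquad \alpha=\alpha_m\alpha_p(\nu/\mu)^2\kappa^{1+1/h}\ell_0^{-d},
\end{equation}
then \eqref{model} becomes
\begin{equation}\label{scaled}
\partial_tm=\nu^{-1}\Delta m-\nu m+\alpha f_\kappa(p)\delta^\ve,\qquad
\partial_tp=\nu^{-1}\Delta p-\nu p+gm,
\end{equation}
where $f_\kappa(p)=1/(\kappa+p^h)$ and $\delta^\ve$ is again a probability density. We keep the notation of Section~2 for this system, and write $\langle\psi\rangle=\int_Q\psi\,\delta^\ve dx$. We assume $\nu\ge\|g\|_\infty$, so that $\|e^{t\A}\|\le1$.

\begin{theorem}\label{kernel}
Let $F$ be admissible, $k\ge1$, $\eta>0$, and let $\delta\in(0,1/4)$ be rational. There are $R\ge10$, a smooth function $K\ge0$ supported in $((1-\delta)R,R)$, and $\vartheta>0$ with the following property. The system \eqref{scaled} $(k,\eta)$-realises $F$ whenever $0<\kappa\le\vartheta$ and, for $0\le j\le k+1$, the derivatives below are continuous in operator norm and satisfy
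\begin{gather}
\sup_{t\in\R}\big\|\partial_t^j\big(\K(t)-K(t)\langle\cdot\rangle\big)\big\|\le\vartheta,\label{H1}\\
\sup_{t\ge1}\|\partial_t^je^{t\A}\|+\sup_{t\ge3R}\|\partial_t^je^{t\A}\B\|\le\vartheta .\label{H2}
\end{gather}
\end{theorem}

\begin{proof}
Let $\BB''$ be a closed ball about $0$ whose interior contains $\BB$ and the support of $F-\mathrm{id}$, and let $\BB'=2\BB''$. We take a small $\eta_0$, depending only on $F,k,\eta$ and specified in Step~5. We fix a circuit from Theorem~\ref{circuit}, with $k+1$ in place of $k$. Put
\[
R=n_0T,\qquad L=PT\ge10R,\qquad \bar h=(1+h)/2 .
\]
The parameters $T$ and $\vartheta$ are chosen last. By $o(1)$ we mean a quantity tending to zero as $T\to\infty$ and $\vartheta\to0$, uniformly over all systems satisfying the hypotheses. Except in the verification of (R3), constants are independent of $T$, $\vartheta$ and the system.

\emph{Step 1: the kernel.} Let $0\le\chi_T\le1$ be smooth, equal to $1$ for $|t|\le T/2$ and to $0$ for $|t|\ge T/2+1$, with derivatives bounded independently of $T$. Define
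\[
K(s)=\sum_{n\in W}(\chi_TK_n)(s-nT),\qquad
K_n(t)=\begin{cases}2c_h^{-1}w_{aa'}\cosh t,&n=a-a'\text{ with }a,a'\in A,\\ e^{T/2},&n\notin A-A.\end{cases}
\]
This is unambiguous by (C2), and $K$ has the required support. The expected size of the protein level is
\[
\rho(s)=\cosh\min\{\dist(s,TA),T/2\}.
\]
Each derivative of $K$ at $s$ is bounded by a constant times $\exp\min\{\dist(s,T(A-A)),T/2\}$. By the triangle inequality,
\begin{equation}\label{Kbound}
|K^{(j)}(s-s'+r)|\le C_j\,\rho(s)\rho(s')\qquad\text{for }|r|\le1 .
\end{equation}
The \emph{core} of a site $a$ is the interval $|s-aT|\le T/8$. Since $\bar h>1$,
\begin{equation}\label{mass}
\int_{-3R}^L\rho^{1-\bar h}ds\le C,\qquad\int_{[-3R,L]\setminus\text{cores}}\rho^{1-\bar h}ds=o(1).
\end{equation}
Between two cores at most one term of $K$ contributes. Thus, for $a,a'\in A$,
\begin{equation}\label{Kcore}
K((a-a')T+t)=2c_h^{-1}w_{aa'}\cosh t\qquad\text{for }|t|\le T/4+1 .
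\end{equation}

\emph{Step 2: the return map.} We describe a solution by its recent transcription history $q$ and a remainder $\xi\in X$. The history lies in $Y=C([-3R,0]\times Q)$, with norm $\|q\|=\sup\rho^{\bar h}|q|$. Its moments at a site $a$ are
\[
\mb_a^\pm(q)=\frac1{c_h}\int_{-T/8}^{T/8}e^{\mp t}\langle q(aT+t)\rangle\,dt .
\]
The map $\mb=(\mb_{a_j})_{j\le N'}:Y\to\R^{2N'}$ is bounded uniformly in $T$. It has a uniformly bounded linear right inverse $E$, built from two fixed bump functions near the centre of each input core.

A \emph{state} is a point $Z=(z,\omega,q,\xi)$ with $z\in\BB'$, $|\omega|\le1$, $\|q\|\le M$ and $\|\xi\|\le1$, where $M$ will be chosen in Step~3. Derivatives with respect to $Z$ are taken in the variables $z$ and $w=(\omega,q/M,\xi)$. The state represents the initial datum
\[
\Pi Z=\xi+\int_{-3R}^0e^{-s\A}\B q(s)\,ds .
\]
Let $b(z,\omega)=([\ell_j,\phi_j])_{j\le N'}$ be given by \eqref{coord}, and put $\sigma=\phi_1$, so that $|\sigma|\le1/4$. We follow the drift of the phase with the time change $\Theta(s)=s+\sigma\zeta(s)$. Here $\zeta$ is smooth, $\zeta=0$ for $s\le1$, $\zeta=1$ for $s\ge2$, and $0\le\zeta'\le2$.

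Let $\chi:\R\to(0,\infty)$ be smooth, constant near $\pm\infty$, and equal to the identity on a large compact interval $I\subset(0,\infty)$. The interval $I$ will depend only on the circuit. We look for $v\in C([0,L]\times Q)$ such that
\begin{equation}\label{veq}
\rho(s)v(s)=\C e^{\Theta(s)\A}\xi+\int_{-3R}^L\K(\Theta(s)-\Theta(s'))\,\hat q(s')\,ds',
\end{equation}
where
\[
\hat q=q+E\big(b(z,\omega)-\mb(q)\big)\ \text{ on }[-3R,0),\qquad
\hat q=\Theta'f_\kappa(\rho\,\chi(v))\ \text{ on }[0,L].
\]
The function $\hat q$ and its derivatives in $(v,Z)$ are $O(\rho^{-\bar h})$ on $[-3R,0)$ and $O(\rho^{-h})$ on $[0,L]$. After division by $\rho$, the first term on the right of \eqref{veq} is $o(1)$ with its derivatives. Indeed, for $s\le1$ it does not involve $\sigma$ and $\rho=\cosh(T/2)$, while for $s\ge1$ we have \eqref{H2}.

By \eqref{H1}, \eqref{Kbound} and \eqref{mass}, equation \eqref{veq} thus has the form $v=\mathcal V(v,Z)$, with $\mathcal V$ uniformly bounded in $C^{k+1}$. Moreover $K(\Theta(s)-\Theta(s'))$ vanishes unless $s-s'\ge T/2$. So in the norm $\sup e^{-\gamma s/T}|v|$ the Lipschitz constant of $\mathcal V(\cdot,Z)$ is at most $Ce^{-\gamma/2}+C\vartheta e^{\gamma P}$. This is less than $1/2$ for a fixed large $\gamma$ and small $\vartheta$. The norm is equivalent to the supremum norm uniformly in $T$. By the contraction principle with parameters there is a unique solution $v$, uniformly bounded in $C^{k+1}$ as a function of $Z$.

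We define $\mathcal PZ=(z_1,\omega_1,q_1,\xi_1)$ by
\begin{gather*}
q_1=\hat q(L+\cdot),\qquad b(z_1,\omega_1)=\mb(q_1),\\
\xi_1=e^{(L+\sigma)\A}\Pi Z+\int_0^{L-3R}e^{(L+\sigma-\Theta(s))\A}\B\hat q(s)\,ds .
\end{gather*}

\emph{Step 3: convergence to the circuit.} In this step the estimates include derivatives in $Z$ up to order $k+1$. Consider \eqref{veq} on the core of a site $a\in(0,P)$. Replacing $\K$ by $K\langle\cdot\rangle$ and restricting the integral to the cores changes $v$ by $o(1)$, because of \eqref{H1}, \eqref{Kbound} and \eqref{mass}. By \eqref{Kcore},
\[
v(aT+t)=\frac1{\cosh t}\sum_{a'}w_{aa'}\big(\tilde b_{a'}^+e^t+\tilde b_{a'}^-e^{-t}\big)+o(1),\qquad |t|\le T/8 .
\]
Here $\tilde b_{a'}=\mb_{a'}(\hat q)$ for $a'>0$. For an input the time change adds $\sigma$ to the lag, so $\tilde b_{a_j}=[\ell_j,\phi_j-\phi_1]$.

Let $b_a$ be the values given by \eqref{rule} for these inputs, and let $v_a(t)$ be the main term above with $b_{a'}$ in place of $\tilde b_{a'}$. The functions $v_a$ depend only on $(z,\omega)$ and $t$. They lie between positive constants determined by the circuit, and we take $I$ to contain this range in its interior. Suppose that $\tilde b_{a'}=b_{a'}+o(1)$ for all predecessors of $a$. Then on the core of $a$
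\[
v=v_a+o(1),\qquad\hat q=\rho^{-h}\big(v_a^{-h}+o(1)\big),
\]
and \eqref{sech} gives $\mb_a(\hat q)=b_a+o(1)$. By induction these relations hold at every site in $(0,P)$. In particular $(z_1,\omega_1)=\Psi(z,\omega)+o(1)$.

Outside the cores in $[0,L]$ we have $\rho^{\bar h}\hat q=O(\rho^{\bar h-h})=o(1)$. Hence there is $C_1$, depending on the circuit but \emph{not on $M$ or $I$}, such that for large $T$ and small $\vartheta$ we have $\|q_1\|_{C^{k+1}}\le C_1$ and, on $[0,L]$,
\begin{equation}\label{good}
0\le\hat q\le C_1\rho^{-\bar h},\qquad \hat q(s)\ge1/C_1\quad\text{if }\dist(s,TA)\le2 .
\end{equation}
In the formula for $\xi_1$, the semigroup acts on the range of $\B$ only for times at least $3R$. So $\xi_1=o(1)$ by \eqref{H2}. Choosing $M=C_1/\eta_0$, we obtain in the variables $(z,w)$
\begin{equation}\label{close}
\|\mathcal P-(F,0)\|_{C^{k+1}}\le2\eta_0 .
\end{equation}

\emph{Step 4: removal of the truncation.} Call $Z$ \emph{consistent} if $b(z,\omega)=\mb(q)$ and $q$ satisfies \eqref{good} on $[-3R,0]$. Every image of $\mathcal P$ is consistent. We claim that for consistent states
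\begin{equation}\label{vbound}
1/C_2\le v\le C_2\qquad\text{on }[0,L]\times Q,
\end{equation}
with $C_2$ depending only on the circuit. The upper bound follows from \eqref{Kbound}, \eqref{mass} and \eqref{good}.

For the lower bound write $s=nT+t$ with $n\in\mathbb Z$ and $|t|\le T/2$. If $n\in A$, choose an edge $a\to n$ by (C1). Otherwise choose $a$ by (C3). Let $s'=aT+t'$, where $1\le|t'|\le2$ and $tt'\ge0$. Then $\Theta(s)-\Theta(s')$ is within $T/2$ of $(n-a)T$, and in both cases
\[
K(\Theta(s)-\Theta(s'))\ge c\rho(s),
\]
with $c>0$ determined by the circuit. Since $K$ and $\hat q$ are nonnegative, \eqref{good} yields $v\ge c/C_1-o(1)$. This proves the claim.

We now fix $I\supset[1/C_2,C_2]$, so that $\chi(v)=v$ for consistent states. If also $\Pi Z\in X_+$, then $u(\Theta(s))=\rho(s)v(s)$ solves \eqref{volterra} with $\Xi=\Pi Z$. By \eqref{mild},
\begin{equation}\label{semiconj}
S_{L+\sigma}\Pi Z=\Pi\mathcal PZ .
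\end{equation}

\emph{Step 5: the attracting disc.} Let $0\le\psi\le1$ be a fixed smooth function, equal to $1$ on $\BB''$ and supported in the interior of $\BB'$. By \eqref{close}, for small $\eta_0$ we may apply Lemma~\ref{graph} below to
\[
(F,0)+\psi(z)\big(\mathcal P-(F,0)\big).
\]
We obtain an invariant graph $w=\Gamma(z)$ with an induced map $\tilde F$ satisfying (R1). The modified map preserves the conditions $q\ge0$, $\xi\ge0$, so they hold on the graph. We also take $\eta_0$ so small that $\tilde F^{-1}(\BB)\subset\BB''$, and that the $z$-component of $\mathcal P$ maps the states over $\BB$ into a compact subset of $\operatorname{int}\BB$.

The points of the graph over $\BB$ are then images of $\mathcal P$, and so are consistent. Write $\sigma(z)$ for the value of $\sigma$ on the graph, and put
\[
\Sigma(z)=\Pi(z,\Gamma(z))\in X_+,\qquad\tau(z)=L+\sigma(z).
\]
These maps are $C^k$, and \eqref{semiconj} gives $S_{\tau(z)}\Sigma(z)=\Sigma(\tilde F(z))$.

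Let $\Xi\in X_+$ with $\varrho=\|\Xi-\Sigma(z)\|$ small. Add $\Xi-\Sigma(z)$ to the $\xi$-component of $(z,\Gamma(z))$. This gives a consistent state $Z_0$ with $\Pi Z_0=\Xi$. Its iterates $Z_n$ stay over $\BB$, and $\Pi Z_n=S_{t_n}\Xi$ with $t_n=\sum_{i<n}(L+\sigma(Z_i))$. Lemma~\ref{graph} provides an orbit $Z_n^*$ on the graph with $\|Z_n-Z_n^*\|\le C\varrho2^{-n}$. Let $z^*\in\BB$ be the $z$-component of $Z_1^*$, and let $t_n^*=\sum_{i=1}^n(L+\sigma(Z_i^*))$. Then $t_{n+1}-t_n^*$ converges to some $t^*=\tau(z)+O(\varrho)$, with error $O(\varrho2^{-n})$, and
\[
\|S_{t_{n+1}}\Xi-S_{t_n^*}\Sigma(z^*)\|\le C\varrho2^{-n}.
\]
Solutions are Lipschitz in their data on bounded time intervals. By parabolic regularity \cite[Theorem 3.5.2]{Henry}, those with bounded data are also uniformly Lipschitz in $t\ge1$. This proves (R3).

\emph{Step 6: first return.} It remains to show that $\Sigma$ is an embedding and that there is no earlier return. Take the moments of $s\mapsto f_\kappa(\C S_{s+r}\Xi)$ at the outputs. Let $J_\ell(\Xi,r)$ be their first $N$ levels, let $J_\phi(\Xi,r)$ be their first phase, and put $J=(J_\ell,J_\phi)$. Then
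\begin{equation}\label{J}
J(\Sigma(z),\sigma(z))=\big(\tilde F(z),\sigma(\tilde F(z))\big),\qquad J(S_t\Xi,r)=J(\Xi,r+t).
\end{equation}
For $\Xi\in\Sigma(\BB)$ and $r$ in a fixed bounded interval, these moments satisfy $\partial_r\mb^\pm=\pm\mb^\pm+o(1)$. The error consists of the boundary terms at the ends of the core, which are small by \eqref{good}. Hence
\begin{equation}\label{dJ}
\partial_rJ_\ell=o(1),\qquad\partial_rJ_\phi=-1+o(1).
\end{equation}

Suppose that $S_t\Sigma(z)=\Sigma(z')$ with $0\le t\le C$, and put $r=t+\sigma(z')-\sigma(z)$. By \eqref{J} and \eqref{dJ},
\[
|\tilde F(z')-\tilde F(z)|=o(1)|r|,\qquad|\sigma(\tilde F(z'))-\sigma(\tilde F(z))|\ge|r|/2 .
\]
Since $\sigma$ is uniformly Lipschitz, $r=0$. Thus $z=z'$ and $t=0$. In particular $\Sigma$ is injective. If $\Sigma'(z)\dot z=0$, then differentiation of \eqref{J}, in which $J$ is locally Lipschitz in $\Xi$, gives $\tilde F'(z)\dot z=o(1)|\dot z|$. Hence $\dot z=0$, and $\Sigma$ is an embedding.

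Finally let $S_t\Sigma(z)=\Sigma(z')$ with $0\le t\le\tau(z)$. By \eqref{vbound} over three returns, the protein level at the gene site is comparable to $\rho$ on $[0,2L+1]$ for every solution starting in $\Sigma(\BB)$. Therefore $\rho(aT+t)\le C$ for all $a\in A$. This means that $t=nT+O(1)$ for an integer $n$ with $A+n\subset A$. By (C2), $n\in\{0,P\}$. If $n=0$, the preceding paragraph gives $t=0$. If $n=P$, we apply it to $S_{\tau(z)-t}\Sigma(z')=\Sigma(\tilde F(z))$ and get $t=\tau(z)$. This proves (R2).
\end{proof}

We used the following version of the graph transform theorem, cf.\ Hirsch, Pugh \& Shub \cite{HPS}. We include its proof because the constants must not depend on the Banach space.

\begin{lemma}\label{graph}
Let $F$ be admissible and $k\ge1$. Let $\mathcal W$ be the closed unit ball of a Banach space, and consider the map
\[
(z,w)\mapsto\big(F(z)+e_1(z,w),\,e_2(z,w)\big)\quad\text{on }\R^N\times\mathcal W,\qquad\|(e_1,e_2)\|_{C^{k+1}}\le\eta_2 .
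\]
If $\eta_2$ is small, there is an invariant graph $w=\Gamma(z)$, on which the map induces a diffeomorphism $\tilde F$, with $\|\Gamma\|_{C^k}+\|\tilde F-F\|_{C^k}\le C\eta_2$. For every forward orbit $Z_n=(z_n,w_n)$ there is an orbit $Z_n^*$ on the graph with $\|Z_n-Z_n^*\|\le C2^{-n}\|w_0-\Gamma(z_0)\|$. The bound on $\eta_2$ and the constant $C$ depend only on $F$ and $k$. If the map preserves $\R^N\times\mathcal K$ for a closed set $\mathcal K\ni0$, then $\Gamma$ takes values in $\mathcal K$.
\end{lemma}

\begin{proof}
If $\|\Gamma\|_{C^{k+1}}\le1$, then $F_\Gamma=F+e_1(\cdot,\Gamma)$ is within $C\eta_2$ of $F$ in $C^{k+1}$. So it is a diffeomorphism whose inverse has uniformly bounded derivatives. The transform $\Gamma\mapsto e_2(\cdot,\Gamma)\circ F_\Gamma^{-1}$ has values of norm at most $C\eta_2$ in $C^{k+1}$, and Lipschitz constant at most $C\eta_2$ in the supremum norm. Its iterates starting from $0$ converge uniformly, and by interpolation in $C^k$. This gives $\Gamma$, the map $\tilde F=F_\Gamma$, and the last assertion.

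The distances $d_n=\|w_n-\Gamma(z_n)\|$ satisfy $d_{n+1}+|z_{n+1}-\tilde F(z_n)|\le C\eta_2d_n$. Let $H\ge1$ be a Lipschitz constant of $\tilde F^{-1}$, and require $CH\eta_2\le1/2$. Then $z_0^*=\lim\tilde F^{-n}(z_n)$ exists, and
\[
|z_n-\tilde F^n(z_0^*)|\le\sum_{j\ge n}H^{j+1-n}C\eta_2d_j\le d_n\le2^{-n}d_0 .\qedhere
\]
\end{proof}

\section{Green's Function Analysis}

We now show that diffusion produces the kernel of Theorem~\ref{kernel}. For large $\nu$, a round trip from the gene to a ribosome at distance $r$ takes time close to $r$, and is attenuated by about $e^{-2\nu r}$. So a ribosome density proportional to $e^{2\nu r}K(r)$ should give the kernel $K$.

Let $K,R,\vartheta$ be as in Theorem~\ref{kernel}, and let $R<R_1<R_2\le1.1R$. If $d\ge2$, assume $\overline B_{R_2}\subset\Omega$. If $d=1$, assume $\Omega=(-l_1,l_2)$ with $l_2>R_2$. Fix $g_{\max}$, and let $\mathcal H$ be the set of functions $0\le g\le g_{\max}$ that vanish on $B_{R/2}$ and, if $d=1$, for all $x<0$. We extend them by zero outside $\Omega$.

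\begin{theorem}\label{green}
Suppose that $g_\nu\in\mathcal H$ satisfy
\begin{equation}\label{profile}
\Big|\int_{S^{d-1}}g_\nu(r\mathbf e)\,d\mathbf e-e^{2\nu(r-R_1)}K(r)\Big|\le e^{-2\nu R_2}\qquad\text{for }0<r<R_2 .
\end{equation}
Then for every large $\nu$ there are $\alpha_\nu,\ve_0>0$ such that \eqref{H1} and \eqref{H2} hold for $0<\ve<\ve_0$, throughout a neighbourhood of $(\nu,\alpha_\nu,g_\nu)$ in $\R^2\times\mathcal H$. Here $\mathcal H$ has the $L^1$ topology.
\end{theorem}

\begin{proof}
For $\lambda\in i\R$ put $\theta=\sqrt{\nu(\nu+\lambda)}$. Then
\begin{equation}\label{theta}
|\arg\theta|\le\pi/4,\qquad\re\theta\ge\max\{\nu,\sqrt{\nu|\lambda|/2}\},\qquad1\le|\theta|/\nu\le(1+|\lambda|)^{1/2}.
\end{equation}
Let $G_\lambda(x,y)$ be the Neumann Green's function of $\lambda+\nu-\nu^{-1}\Delta$. The Laplace transform of $\K$ is the integral operator, with respect to $\delta^\ve(x')dx'$, whose kernel is
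\[
\mathsf k(\lambda;x,x')=\alpha\int_\Omega G_\lambda(x,y)\,g(y)\,G_\lambda(x',y)\,dy .
\]
By Fourier inversion, \eqref{H1} and the required regularity of $\K$ follow if
\begin{equation}\label{goal}
\int_{i\R}(1+|\lambda|)^{k+1}\big|\mathsf k(\lambda;x,x')-\widehat K(\lambda)\big|\,|d\lambda|<\vartheta\qquad\text{for }x,x'\in Q,
\end{equation}
where $\widehat K(\lambda)=\int K(r)e^{-\lambda r}dr$. We first take $x=x'=0$ and $g=g_\nu$.

The fundamental solution in $\R^d$ is $G^0_\lambda=\nu(2\pi)^{-d/2}(\theta/r)^{d/2-1}\mathrm K_{d/2-1}(\theta r)$, where $\mathrm K_{d/2-1}$ is the modified Bessel function. Hence
\[
r^{d-1}(G_\lambda^0)^2=c_d\,\nu^2\theta^{d-3}e^{-2\theta r}\,\varpi(\theta r),\qquad c_d=\tfrac\pi2(2\pi)^{-d}.
\]
Here $\varpi$ is holomorphic in the right half-plane and tends to $1$ at infinity there \cite[\S10.40]{DLMF}. Choose $\alpha=\alpha_\nu=c_d^{-1}\nu^{1-d}e^{2\nu R_1}$. If we replace $G_\lambda$ by $G^0_\lambda$ and keep only the main term of \eqref{profile}, then $\mathsf k(\lambda;0,0)$ becomes
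\[
\mathsf k_0(\lambda)=(\theta/\nu)^{d-3}\int K(r)\,e^{-2(\theta-\nu)r}\varpi(\theta r)\,dr .
\]
The number $2(\theta-\nu)=2\nu\lambda/(\theta+\nu)$ tends to $\lambda$ as $\nu\to\infty$. It has nonnegative real part, and modulus at least $|\lambda|(1+|\lambda|)^{-1/2}$. By Cauchy's estimates, each $r$-derivative of $\varpi(\theta r)$ is uniformly bounded on the support of $K$. Repeated integration by parts therefore gives $|\mathsf k_0(\lambda)|\le C_n(1+|\lambda|)^{-n}$ for every $n$, uniformly in $\nu$. By dominated convergence, $\mathsf k_0\to\widehat K$ in the norm of \eqref{goal}.

To estimate the terms we dropped, write $\lesssim$ for an inequality up to a factor polynomial in $\nu$ and $|\lambda|$. Let $d\ge2$, and let $\psi\in C_c^\infty(\Omega)$ equal $1$ on $B_{R_2}$. For $|x|\le R/4$,
\[
G_\lambda(x,\cdot)=\psi\,G^0_\lambda(\cdot-x)+(\theta^2-\Delta)^{-1}[\Delta,\psi]G^0_\lambda(\cdot-x),
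\]
and the Neumann resolvent has norm at most $\nu^{-2}$ on $L^2$. Thus
\begin{equation}\label{rem}
\|G_\lambda(x,\cdot)-\psi\,G^0_\lambda(\cdot-x)\|_{L^2}\lesssim e^{-(R_2-|x|)\re\theta}.
\end{equation}
Together with \eqref{profile} this yields
\begin{gather*}
\alpha\int_{B_{R_2}}g_\nu|G^0_\lambda|^2\,dy\lesssim e^{-R(\re\theta-\nu)},\\
\alpha\,\|G_\lambda(0,\cdot)-\mathbf 1_{B_{R_2}}G^0_\lambda\|_{L^2}^2\lesssim e^{-2\nu(R_2-R_1)}e^{-2R_2(\re\theta-\nu)} .
\end{gather*}
By the Cauchy--Schwarz inequality and \eqref{profile} again, for some $c>0$,
\begin{equation}\label{err}
|\mathsf k(\lambda;0,0)-\mathsf k_0(\lambda)|\lesssim e^{-c\nu}e^{-R(\re\theta-\nu)} .
\end{equation}
For $d=1$ the same bound follows from the explicit formula
\[
G_\lambda(0,y)=G^0_\lambda(y)\,\frac{(1+e^{-2\theta l_1})(1+e^{-2\theta(l_2-y)})}{1-e^{-2\theta(l_1+l_2)}},\qquad y>0,
\]
in which the fraction is bounded, and equals $1+O(e^{-c\nu})$ for $y\le R_2$. By \eqref{theta}, the contribution of \eqref{err} to \eqref{goal} is at most $e^{-c\nu}$ times a power of $\nu$. So \eqref{goal} holds at $x=x'=0$ for large $\nu$.

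Now fix such a $\nu$. For $x$ near $0$, the formula preceding \eqref{rem}, or the explicit Green's function if $d=1$, shows that $G_\lambda(x,\cdot)\in L^2(\Omega\setminus B_{R/2})$ depends continuously on $(x,\nu)$ and has norm $\lesssim e^{-R\re\theta/4}$. By dominated convergence, the integral in \eqref{goal} is continuous in $(x,x',\nu,\alpha,g)$. This proves \eqref{H1} in the stated neighbourhood.

It remains to check \eqref{H2}. With $H_t=e^{t\Delta/\nu}$ we have
\[
e^{t\A}=e^{-\nu t}\begin{pmatrix}H_t&0\\ \int_0^tH_{t-s}\,g\,H_s\,ds&H_t\end{pmatrix}.
\]
The operators $H_t$ are contractions on every Lebesgue space. They map $L^1\to L^2$ and $L^2\to L^\infty$ with norm at most $C(1+\nu/t)^{d/4}$ \cite{Davies}. Hence $e^{\A/4}$ maps between the same spaces with norm at most $C\nu^{d/4}e^{-\nu/4}$. On $L^2$ the formula extends holomorphically to $\re t>0$, with norm at most $C(1+|t|)e^{-\nu\re t}$. Write $e^{t\A}=e^{\A/4}e^{(t-1/2)\A}e^{\A/4}$ and apply Cauchy's estimates on discs of radius $1/4$. This gives
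\[
\|\partial_t^je^{t\A}\|_{L^1\to L^\infty}\le C_j\nu^{d/2}(1+t)e^{-\nu(t-1/4)}\qquad(t\ge1).
\]
The operator $\B$ maps into $L^1$ with norm at most $\alpha\le Ce^{2.2\nu R}$, for every $\ve$. Since $3R-1/4>2.2R$, condition \eqref{H2} holds for large $\nu$, uniformly near $(\nu,\alpha_\nu,g_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $x_M=0$ and $r_0=\dist(0,\Omega\setminus\Omega_0)$.

(a) Fix $F,k,\eta$. Let $\mathcal U(F,k,\eta)$ be the interior of the set of $g\in\mathcal G$ for which the conclusion holds. We show that it is dense.

Every $g\in\mathcal G$ vanishes to infinite order on $\overline\Omega\cap\overline B_{r_0}$. Multiplying by a radial cut-off, we can approximate $g$ in $C^\infty$ by some $g_0\in\mathcal G$ that vanishes on $B_{r_2}$, with $r_0<r_2<1.1r_0$. We take $r_2$ so close to $r_0$ that $\overline B_{r_2}\subset\Omega$ if $d\ge2$, and $r_2\in\Omega$ if $d=1$. Choose $y_*\in\Omega\setminus\overline\Omega_0$ with $r_0<|y_*|<r_2$. Then choose a small rational $\delta$ and a smooth probability density $\psi_0$ on $S^{d-1}$ such that
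\[
\{r\mathbf e:\ (1-\delta)|y_*|\le r\le|y_*|,\ \mathbf e\in\operatorname{supp}\psi_0\}\subset\Omega\setminus\overline\Omega_0 .
\]
Take $K,R,\vartheta$ from Theorem~\ref{kernel}. Set $\kappa=\vartheta$, $\ell_0=|y_*|/R$ and $R_2=r_2/\ell_0$, and choose $R_1\in(R,R_2)$. In the rescaled variables define
\[
g_\nu(r\mathbf e)=g_0(r\mathbf e)+\psi_0(\mathbf e)\,e^{2\nu(r-R_1)}K(r).
\]
These functions belong to $\mathcal G$ and satisfy \eqref{profile}. Since $r<R<R_1$ on the support of $K$, they converge to $g_0$ in $C^\infty$ as $\nu\to\infty$. With $g_{\max}=\|g_0\|_\infty+1$, all elements of $\mathcal G$ near $g_0$ lie in $\mathcal H$. Theorems~\ref{green} and~\ref{kernel}, together with \eqref{scaling}, give $g_\nu\in\mathcal U(F,k,\eta)$ for large $\nu$. So $\mathcal U(F,k,\eta)$ is open and dense.

For each $N$ and $k$, choose a countable family of admissible maps which is dense among all admissible maps in $C^k(\BB)$. The intersection of the sets $\mathcal U(F,k,1/n)$ over all these families and all $n\ge1$ is residual, and its elements have the required property.

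(b) Choose radii $r_*<r_2<r_0$ with $r_2<1.1r_*$, and a rational $\delta\in(0,1/4)$, such that $r_0-(1-\delta)r_*<\eta/2$. Take $K,R,\vartheta$ from Theorem~\ref{kernel}, and rescale as in (a), with $\ell_0=r_*/R$. Remove from the nucleus a tube around the ray through $x_*$. The tube runs from $r=(1-\delta)R$ to the membrane, and its section at radius $r$ is the spherical cap of solid angle
\[
e^{2\nu(r-R_1)}K(r)+e^{-2\nu R_2}.
\]
The ray is normal to the membrane at $x_*$. So for large $\nu$ the tube meets the membrane transversally and, in the original variables, lies in $B_\eta(x_*)$. The indicator function of the enlarged cytoplasm satisfies \eqref{profile}. Rounding the corners gives a smooth nucleus $\Omega_1$ diffeomorphic to $\Omega_0$, and changes this function arbitrarily little in $L^1$. Theorems~\ref{green} and~\ref{kernel} complete the proof.
\end{proof}

\section{Discussion and Conclusions}

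Diffusion between the nucleus and the cytoplasm is often regarded as the mechanism behind the delay in a negative feedback loop. We have shown that the two descriptions can behave very differently. With a discrete delay, a self-repressing gene obeys a Poincar\'e--Bendixson theorem. With diffusion, the same gene with the same Hill function can follow any robust finite-dimensional dynamics. This happens even though the limiting kernels are supported in $((1-\delta)R,R)$ with $\delta$ as small as we please, so that all round trips take nearly the same time. Theorems~\ref{h1} and~\ref{main} show that the transition from global convergence to universality occurs exactly at $h=1$.

The scope of the result should be kept in mind. The construction uses a small diffusion coefficient, a transcription rate exponentially large in $D^{-1/2}$, and a gene site whose admissible size depends on the target dynamics. In this regime very small features of the ribosome density near the nuclear membrane are strongly amplified. Genericity is meant in the sense of Baire, and the attractors are local. We do not claim that chaos occurs at measured parameter values, or for the one-dimensional step function used in \cite{CPS}. It remains to be decided whether uniform translation around a convex nucleus excludes chaos. Part (b) of Theorem~\ref{main} shows that any such theorem must use the geometry of the membrane in an essential way.

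\end{document}
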